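\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ep}{\epsilon}
\newcommand{\be}{\beta}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\La}{\Lambda}
\newcommand{\Zset}{\mathbb{Z}}
\newcommand{\Nset}{\mathbb{N}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\eqT}{=_{T^\times}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title[The different of a quantized Weyl algebra]
{The different of a quantized Weyl algebra at roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

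\begin{abstract}
We give a short proof of the theorem of Levitt and Yakimov on the
discriminants of quantized Weyl algebras at roots of unity. We show that the
regular trace is obtained by multiplying by an explicit normal element and
taking the coefficient of the top PBW monomial. The discriminant is then the
norm of that element. The argument uses only linear algebra and works directly
over any integral domain. It also yields a closed form for the recursive
formula of Levitt and Yakimov over smaller central subalgebras.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Quantized Weyl algebras and their discriminants}
Discriminants are a standard tool in the automorphism and cancellation problems
for algebras that are finite over their centers \cite{CPWZ1,CPWZ2,BZ}. The
quantized Weyl algebras are one of the basic families for which they are known.

Fix a commutative integral domain $T$, roots of unity $\ep_j\in T$ of orders
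$d_j\geq2$, and roots of unity $\be_{jk}\in T$ of orders $d_{jk}$, where
$1\leq j,k\leq n$, $\be_{jj}=1$ and $\be_{jk}\be_{kj}=1$. The quantized Weyl
algebra $A$ is generated over $T$ by $x_1,y_1,\dots,x_n,y_n$, subject to
\begin{equation}\label{rel}
\begin{gathered}
y_jy_k=\be_{jk}y_ky_j,\qquad x_jx_k=\ep_j\be_{jk}x_kx_j\quad(j<k),\\
x_jy_k=\be_{kj}y_kx_j\quad(j<k),\qquad
x_jy_k=\ep_k\be_{kj}y_kx_j\quad(j>k),\\
x_jy_j=\ep_jy_jx_j+z_{j-1},
\end{gathered}
\end{equation}
where $z_0:=1$ and $z_j:=z_{j-1}+(\ep_j-1)y_jx_j$.

Suppose that $A$ is free of finite rank over a central subalgebra $C$. We write
$\tr(r)$ and $\NN(r)$ for the trace and the determinant over $C$ of left
multiplication by $r\in A$. The discriminant is $d(A/C):=\det[\tr(ee')]$, where
$e,e'$ run over a $C$-basis. It is defined up to a unit of $C$. The symbol
$\eqT$ means equality up to a unit of $T$.

Chan, Young and Zhang \cite{CYZ} computed the discriminant over the center for
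$n=1$. Levitt and Yakimov \cite{LY} did so for all $n$, in two ways. Their
first proof classifies the Poisson primes of the center and applies a theorem
of Nguyen, Trampel and Yakimov \cite{NTY1}. Their second compares two
localizations of $A$ coming from quantum clusters. Both proofs also use the
results of \cite{CPWZ2} on discriminants of skew polynomial algebras and of
filtered algebras. Later formulas for these and related algebras appear in
\cite[Theorem 6.2]{BY}, \cite[Proposition 6.8]{NTY2} and
\cite[Theorem B]{AM}.

\subsection{Results}
In Theorems A and B we assume that
\begin{equation}\label{div}
d_j\mid d_k\ \text{ for } j\leq k,\qquad d_{jk}\mid d_j\ \text{ for all } j,k.
\end{equation}
This is the hypothesis of \cite[Theorem B]{LY}, in the form of condition (e) of
\cite[Theorem A(ii)]{LY}. We do not use or revisit the general classification
of centers given there. Put $N:=d_1\cdots d_n$, $X_j:=x_j^{d_j}$,
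$Y_j:=y_j^{d_j}$, and
\begin{equation}\label{Z}
Z_j:=Z_{j-1}^{d_j/d_{j-1}}-(1-\ep_j)^{d_j}Y_jX_j,\qquad Z_0:=1,\ d_0:=1.
\end{equation}
With $[m]_q:=1+q+\dots+q^{m-1}$ and $[m]_q!:=[1]_q\cdots[m]_q$, define
\[
\de:=N\prod_{j=1}^n[d_j-1]_{\ep_j}!\;z_j^{d_j-1}.
\]
Part (i) of our first theorem is in \cite{LY}. Part (ii), which says that $\de$
is the different of $A$, is the new step.

\begin{thmA}
Assume \eqref{div}.
\begin{enumerate}
\item[(i)] The center of $A$ is the polynomial ring
$C=T[X_1,Y_1,\dots,X_n,Y_n]$, and $z_j^{d_j}=Z_j$. The monomials
$y_1^{b_1}x_1^{a_1}\cdots y_n^{b_n}x_n^{a_n}$ with $0\leq a_j,b_j<d_j$ form a
$C$-basis of $A$.
\item[(ii)] Let $\Phi\colon A\to C$ be the coefficient of the basis monomial
with all $a_j=b_j=d_j-1$. There is $u\in T^\times$ such that
$\tr(r)=u\,\Phi(\de r)$ for all $r\in A$.
\end{enumerate}
\end{thmA}

The main theorem is the following.

\begin{thmB}[{\cite[Theorem B]{LY}}]
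Assume \eqref{div}.
\begin{enumerate}
\item[(i)] The Poisson bracket that $C$ acquires by specialization is given by
\eqref{bracket}. Over a field $T$ of characteristic $0$, the Poisson primes of
$C$ are exactly the associates of $Z_1,\dots,Z_n$.
\item[(ii)] With $\eta:=\bigl(N\prod_j[d_j-1]_{\ep_j}!\bigr)^{N^2}$, one has
\[
d(A/C)\eqT\de^{N^2}=\eta\prod_{j=1}^nz_j^{N^2(d_j-1)}
=\eta\prod_{j=1}^nZ_j^{N^2(d_j-1)/d_j}.
\]
\item[(iii)] For any finite tensor product over $T$ of algebras satisfying
\eqref{div}, the discriminant over the center is locally dominating and
effective.
\end{enumerate}
\end{thmB}

The proofs in \cite{LY} first find the discriminant up to unknown exponents or
unknown factors, and need further arguments to determine them. We compare the
two functionals $\tr$ and $\Phi$ instead, and an identity between functionals
can be checked over the fraction field of $C$ with no loss of information. Over
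that field $A$ is a twisted group algebra, and $\tr$ and $\Phi$ are multiples
of two of its coordinate functions. So they differ by multiplication by one
basis element. The whole proof of the discriminant formula is in
Sect.~\ref{sec:frob} and \ref{sec:disc}. The only fact it quotes is the PBW
basis of $A$.

The method applies without \eqref{div}. As in \cite[Sect.~7]{LY}, replace $T$
by $T[c]$ for an indeterminate $c$, and set $z_0:=c$ in \eqref{rel}.

\begin{thmC}
Suppose that $X_j:=x_j^{L_j}$ and $Y_j:=y_j^{L_j}$ are central, where
$L_j\geq1$. Put $C:=T[c,X_1,Y_1,\dots,X_n,Y_n]$, $L:=L_1\cdots L_n$,
$\La:=L^2$ and $\theta_j:=L_j^2(1-\ep_j)^{1-d_j}$. Then
\[
d(A/C)\eqT\prod_{j=1}^n
\Bigl(\theta_j^{\La}\,(X_jY_j)^{\La(L_j-d_j)/L_j}\prod_tt_j^{L(d_j-1)}\Bigr).
\]
Here $t=(t_1,\dots,t_n)$ runs over the $L$ solutions, counted with multiplicity
in an algebraically closed field containing $C$, of the triangular system
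\begin{equation}\label{system}
(t_{j-1}^{d_j}-t_j^{d_j})^{L_j/d_j}=(1-\ep_j)^{L_j}X_jY_j,\qquad t_0=c.
\end{equation}
\end{thmC}

The recursion of \cite[Theorem 7.2]{LY} follows by grouping the solutions
according to $t_1$; see \S\ref{sec:rec}. In \S\ref{sec:aut} we also recover the
classification of automorphisms \cite[Theorem C]{LY}.

Several ingredients come from earlier work. The top PBW coefficient was used as
a Frobenius form by Friedlander and Parshall \cite{FP} and by Brown, Gordon and
Stroppel \cite{BGS}; see also \cite{LT}. That the discriminant is the norm of
the different is classical in number theory, and Zhu \cite[Lemma 1.8]{Zh}
applied this to noncommutative Frobenius algebras. The coordinates $y_j,z_j$ go
back to Jordan \cite{J}. They underlie the proof in \cite{CYZ} and the second
proof in \cite{LY}, which are the closest to ours.

\section{Leading terms and the Frobenius form}\label{sec:frob}
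This section contains the commutation rules and two lemmas, in enough
generality for all three theorems. We allow $z_0$ to be any nonzero element of
the ground ring $T$, and we do not assume \eqref{div}.

\subsection{Leading terms}\label{sec:lead}
For $\al=(b_1,a_1,\dots,b_n,a_n)\in\Nset^{2n}$, let $|\al|$ be the sum of the
coordinates and put $e_\al:=y_1^{b_1}x_1^{a_1}\cdots y_n^{b_n}x_n^{a_n}$. Write
$\al\prec\ga$ if $|\al|<|\ga|$, or if $|\al|=|\ga|$ and the last nonzero
coordinate of $\ga-\al$ is positive. This is a well-order compatible with
addition. Each relation in \eqref{rel} interchanges two generators, up to a
unit and smaller monomials. Hence
\begin{equation}\label{lead}
e_\al e_\ga\in T^\times e_{\al+\ga}+\sum_{\kappa\prec\al+\ga}Te_\kappa,
\end{equation}
and the $e_\al$ span $A$. They are a $T$-basis, because over the fraction field
of $T$ the algebra is an iterated skew polynomial ring in the given generators
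\cite{J}. (There one can make $z_0=1$ by rescaling the $y_j$.)

Let $\deg r$ be the largest $|\al|$ for which $e_\al$ occurs in $r$. By
\eqref{lead}, $A$ is a domain and $\deg$ is additive on products. We also grade
$A$ by $\Zset^n$, giving $e_\al$ the \emph{weight} $(b_j-a_j)_j$.

\subsection{The normal elements}
By \eqref{rel}, the element $h=y_ix_i$ commutes with $x_k$ and $y_k$ for $k>i$,
and it satisfies $hy_k=\ep_ky_kh$ and $x_kh=\ep_khx_k$ for $k<i$. In particular
$z_{k-1}$ commutes with $x_k$ and $y_k$. The last relation in \eqref{rel} then
gives $z_ky_k=\ep_ky_kz_k$ and $x_kz_k=\ep_kz_kx_k$. Altogether,
\begin{equation}\label{normal}
\begin{aligned}
z_jy_k&=\ep_ky_kz_j,&x_kz_j&=\ep_kz_jx_k&&(k\leq j),\\
z_jy_k&=y_kz_j,&x_kz_j&=z_jx_k&&(k>j).
\end{aligned}
\end{equation}
So the $z_j$ commute with each other. Note that \eqref{lead} and \eqref{normal}
hold for arbitrary units $\ep_j,\be_{jk}$.

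Start from $(1-\ep_j)y_jx_j=z_{j-1}-z_j$. Induction on $m$, using
\eqref{normal}, gives
$(1-\ep_j)^my_j^mx_j^m=\prod_{i=0}^{m-1}(z_{j-1}-\ep_j^{-i}z_j)$. Therefore
\begin{equation}\label{power}
(1-\ep_j)^my_j^mx_j^m=(z_{j-1}^{d_j}-z_j^{d_j})^{m/d_j}
\qquad\text{if } d_j\mid m.
\end{equation}
Another induction gives
\[
x_j^my_j=\ep_j^my_jx_j^m+[m]_{\ep_j}z_{j-1}x_j^{m-1},\qquad
x_jy_j^m=\ep_j^my_j^mx_j+[m]_{\ep_j}z_{j-1}y_j^{m-1}.
\]
So $x_j^{d_j}$ commutes with $y_j$, and $y_j^{d_j}$ commutes with $x_j$. Under
\eqref{div}, the other relations in \eqref{rel} then show that $x_j^{d_j}$ and
$y_j^{d_j}$ are central.

\subsection{The Frobenius form}
Let $X_j=x_j^{L_j}$ and $Y_j=y_j^{L_j}$ be central, and let
$C=T[X_1,Y_1,\dots,X_n,Y_n]$. By \eqref{normal}, $d_j\mid L_j$. Put
$\omega:=(L_1-1,L_1-1,\dots,L_n-1,L_n-1)$, and let $I$ be the set of
$\al\in\Nset^{2n}$ that are coordinatewise at most $\omega$. Then $C$ is a
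polynomial ring, and $\{e_\al\}_{\al\in I}$ is a $C$-basis of $A$ with
$\La=(L_1\cdots L_n)^2$ elements.

Let $\Phi\colon A\to C$ be the coefficient of $e_\omega$. For any
$\al\in\Nset^{2n}$, we have $\Phi(e_\al)=0$ unless
$a_j\equiv b_j\equiv-1\pmod{L_j}$ for all $j$. Consequently
\begin{equation}\label{vanish}
\Phi(e_\al)=0\quad\text{if $\al\prec\omega$, or if the weight of $e_\al$ is
not in $\textstyle\prod_jL_j\Zset$.}
\end{equation}

\begin{lemma}\label{norm}
If $v\in A$ satisfies $\tr(r)=\Phi(vr)$ for all $r\in A$, then
$d(A/C)\eqT\NN(v)$.
\end{lemma}

\begin{proof}
Let $\al,\ga\in I$. By \eqref{lead} and \eqref{vanish},
$\Phi(e_\al e_{\omega-\ga})$ is zero if $\al\prec\ga$ and lies in $T^\times$ if
$\al=\ga$. Since $\ga\mapsto\omega-\ga$ permutes $I$, we get
$\det[\Phi(e_\al e_\ga)]\in T^\times$. The matrix
$[\tr(e_\al e_\ga)]=[\Phi(ve_\al e_\ga)]$ is the product of the matrix of left
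multiplication by $v$ and the matrix $[\Phi(e_\al e_\ga)]$.
\end{proof}

Let $F$ be the fraction field of $C$. Extend $\tr$ and $\Phi$ linearly to
$A_F:=F\otimes_CA$. We write $y^b:=y_1^{b_1}\cdots y_n^{b_n}$,
$z^a:=z_1^{a_1}\cdots z_n^{a_n}$ and $\ell:=(L_1-1,\dots,L_n-1)$.

\begin{lemma}\label{basis}
The elements $y^bz^a$ with $0\leq a_j,b_j<L_j$ form an $F$-basis of $A_F$. The
form $\Phi$ vanishes on all of them except $z^\ell$, and
$\Phi(z^\ell)\eqT\prod_j(1-\ep_j)^{L_j-1}$.
\end{lemma}

\begin{proof}
In $A_F$ the $y_j$ are invertible, and
$x_j=(\ep_j-1)^{-1}y_j^{-1}(z_j-z_{j-1})$. So the elements $y_j,z_j$, which
commute up to scalars, generate $A_F$. In a monomial $y^bz^a$ we can bring
$b_j$ below $L_j$ using $y_j^{L_j}=Y_j$. We can bring $a_n,\dots,a_1$ below
$L_n,\dots,L_1$, in this order, using \eqref{power} with $m=L_j$. Hence the
$\La$ listed elements span $A_F$, and so they are a basis.

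The element $y^bz^a$ has weight $b$, and its leading term is a unit multiple of
$\prod_j(1-\ep_j)^{a_j}\,y_j^{a_j}x_j^{a_j}$ when $b=0$. The values of $\Phi$
now follow from \eqref{vanish}.
\end{proof}

\section{The different and the discriminant}\label{sec:disc}
Here we prove Theorems A and B (ii). Assume \eqref{div}, and take $z_0=1$ and
$L_j=d_j$.

\subsection{Proof of Theorem A}
Comparing \eqref{power} for $m=d_j$ with \eqref{Z} gives $z_j^{d_j}=Z_j\in C$.
So the product of two elements of the basis in Lemma \ref{basis} is an
$F^\times$-multiple of a third, with the exponents $a_j$ and $b_j$ adding
modulo $d_j$.

(i) It remains to show that every central element lies in $C$. Conjugation by
$y_k$ or $z_k$ is diagonal in this basis. Hence each $y^bz^a$ occurring in a
central element commutes with all $y_k$ and $z_k$. By \eqref{normal},
\[
z_ky^b=\ep_1^{b_1}\cdots\ep_k^{b_k}\,y^bz_k,\qquad
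z^ay_k=\ep_k^{a_k+\dots+a_n}\,y_kz^a.
\]
The first identity, for $k=1,\dots,n$, forces $b=0$. The second, for
$k=n,\dots,1$, then forces $a=0$. So the center of $A$ is $F\cap A=C$.

(ii) Let $w\neq1$ be a basis element. Left multiplication by $w$ permutes the
coordinate lines and fixes none of them, so $\tr(w)=0$. Also $z^\ell w$ is a
multiple of a basis element other than $z^\ell$, so $\Phi(z^\ell w)=0$. Since
$\tr(1)=N^2$, we conclude that
\[
\tr(r)=\frac{N^2}{\Phi(z^\ell)}\,\Phi(z^\ell r)\qquad\text{for all } r\in A_F.
\]
Finally,
\begin{equation}\label{cyclo}
d_j=\prod_{i=1}^{d_j-1}(1-\ep_j^i)=(1-\ep_j)^{d_j-1}[d_j-1]_{\ep_j}!\,,
\end{equation}
so $N^2z^\ell/\Phi(z^\ell)\eqT\de$ by Lemma \ref{basis}. \qed

\subsection{Proof of Theorem B (ii)}
Lemma \ref{norm} and Theorem A give $d(A/C)\eqT\NN(\de)$. The elements
$\de^{d_n}$ and $\de^{N^2}$ lie in $C$, and $A$ has rank $N^2$. Hence
\[
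\NN(\de)^{d_n}=\NN(\de^{d_n})=(\de^{N^2})^{d_n}.
\]
So $\NN(\de)$ and $\de^{N^2}$ differ by a $d_n$-th root of unity in $F$. Every
such root is a power of $\ep_n\in T^\times$. \qed

\section{The Poisson bracket and its primes}
This section proves Theorem B (i). Below, $C$ is the center of $A$.

\subsection{The bracket}
Choose a primitive $d_n$-th root of unity $\ep\in T$ and integers $s_j$ and
$s_{jk}=-s_{kj}$ with $\ep_j=\ep^{s_j}$ and $\be_{jk}=\ep^{s_{jk}}$. Then
$s_j\neq0$. Let $A_q$ be the $T[q^{\pm1}]$-algebra defined by \eqref{rel} with
parameters $q^{s_j}$ and $q^{s_{jk}}$, so that $A=A_q/(q-\ep)A_q$. The
specialization bracket \cite{DKP} on $C$ sends $f,g$ to the image of
$(\tilde f\tilde g-\tilde g\tilde f)/(q-\ep)$, for arbitrary lifts
$\tilde f,\tilde g\in A_q$. We claim that
\begin{equation}\label{bracket}
\begin{aligned}
\{Y_j,Y_k\}&=\ep^{-1}d_jd_ks_{jk}\,Y_jY_k,\\
\{X_j,X_k\}&=\ep^{-1}d_jd_k(s_j+s_{jk})\,X_jX_k&&(j<k),\\
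\{X_j,Y_k\}&=\ep^{-1}d_jd_ks_{kj}\,X_jY_k&&(j<k),\\
\{X_j,Y_k\}&=\ep^{-1}d_jd_k(s_k+s_{kj})\,X_jY_k&&(j>k),\\
\{X_j,Y_j\}&=\ep^{-1}d_j^2s_j
\bigl(X_jY_j-(1-\ep_j)^{-d_j}Z_{j-1}^{d_j/d_{j-1}}\bigr).
\end{aligned}
\end{equation}
(In the notation of \cite{LY}, $s_j=d_nm_j/d_j$ and $s_{jk}=d_nm_{jk}/d_{jk}$.
The exponent $d_j/d_{j-1}$ is missing from the last formula in the arXiv
version of that paper.)

If $\tilde f\tilde g=q^s\tilde g\tilde f$ and $\ep^s=1$, then
$\{f,g\}=\ep^{-1}sfg$. Applied to \eqref{rel}, this gives the first four lines.
Applied to \eqref{normal}, it gives $\{Z_j,Z_k\}=0$ and
\begin{equation}\label{bracketZ}
\{Z_j,Y_k\}=\ep^{-1}d_jd_ks_kZ_jY_k,\qquad
\{Z_j,X_k\}=-\ep^{-1}d_jd_ks_kZ_jX_k
\end{equation}
for $k\leq j$, and shows that these two brackets vanish for $k>j$. Taking the
bracket of \eqref{Z} with $Y_j$, we get
$\ep^{-1}d_j^2s_jZ_jY_j=-(1-\ep_j)^{d_j}Y_j\{X_j,Y_j\}$. This is the last line
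of \eqref{bracket}.

\subsection{The Poisson primes}\label{sec:primes}
Over any field, \eqref{Z} shows that $Z_j$ has degree one in $X_j$, with
coprime coefficients, and involves no variables of larger index. So the $Z_j$
are pairwise nonassociate primes of $C$.

Now let $T$ be a field of characteristic $0$. A prime $p\in C$ is a
\emph{Poisson prime} if $p$ divides $\{p,f\}$ for all $f\in C$. Each $Z_j$ is
one, by \eqref{bracketZ}. Conversely, let $p$ be a Poisson prime, and let $P$
be the matrix of brackets of $Y_1,\dots,Y_n,X_1,\dots,X_n$. Modulo $p$, the
gradient of $p$ is a nonzero vector in the kernel of $P$. Hence $p$ divides
$\det P$.

The matrix of brackets of $Y_1,\dots,Y_n,Z_1,\dots,Z_n$ is $JPJ^t$, where the
Jacobian matrix $J$ is triangular with $\det J\eqT\prod_jY_j$. Its
$(Z,Z)$-block is zero and its $(Z,Y)$-block is triangular, so
\eqref{bracketZ} gives $\det(JPJ^t)\eqT\prod_j(Y_jZ_j)^2$. Thus
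$\det P\eqT\prod_jZ_j^2$, and $p$ is an associate of some $Z_j$. \qed

\section{Local dominance, effectiveness and automorphisms}
In this section $A$ is a tensor product of algebras satisfying \eqref{div}. We
prove Theorem B (iii) and then describe $\Aut_T(A)$.

Number all pairs of generators consecutively as $x_j,y_j$, $1\leq j\leq n$,
one tensor factor after another, and put $N=d_1\cdots d_n$. Let $z_j^-:=1$ if
$j$ is the first index of its factor, and $z_j^-:=z_{j-1}$ otherwise, so that
\begin{equation}\label{step}
(\ep_j-1)y_jx_j=z_j-z_j^-.
\end{equation}
The statements of \S\ref{sec:lead} hold for $A$. The center $C$ is the tensor
product of the centers, and the matrix of the trace form is the Kronecker
product of those of the factors. So Theorem B (ii) gives
\begin{equation}\label{tensor}
f:=d(A/C)=\eta\prod_jz_j^{N^2(d_j-1)}=\eta\prod_jZ_j^{N^2(1-1/d_j)}
\end{equation}
for a nonzero $\eta\in T$.

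\begin{definition}[{\cite[Definition 2.1]{CPWZ1}, \cite[Definition 5.1]{BZ}}]
(i) An element $f\in A$ is \emph{locally dominating} if every
$\phi\in\Aut_T(A)$ satisfies $\deg\phi(f)\geq\deg f$, with strict inequality
whenever $\phi$ sends some generator to an element of degree $>1$.

(ii) It is \emph{effective} if $A$ has a filtration, whose associated graded
algebra is a domain, with the following property. Let $S$ be an
$\Nset$-filtered PI $T$-algebra whose associated graded algebra is a domain.
Replace the generators by elements of $S$ which, together with $1$, are
linearly independent over $T$, in such a way that no degree decreases and at
least one increases. Then some lift of $f$ to the free algebra takes a value in
$S$ that is zero or has larger degree than $f$.
\end{definition}

\subsection{Proof of Theorem B (iii)}
Let $\phi\in\Aut_T(A)$. It preserves $C$ and commutes with $\tr$, so
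$\phi(f)\eqT f$. For local dominance it therefore suffices to show that $\phi$
sends all generators to elements of degree one.

Extend scalars to the fraction field of $T$. By \eqref{tensor} and
\S\ref{sec:primes}, $\phi(Z_j)$ is a scalar multiple of a prime $Z_k$ that has
the same multiplicity in $f$ as $Z_j$. Thus $d_k=d_j$, and $\phi(z_j)^{d_j}$ is
a multiple of $z_k^{d_j}$. Hence $\deg\phi(z_j)=2$ for all $j$. Now
\eqref{step} gives $\deg\phi(y_j)+\deg\phi(x_j)\leq2$. Neither $\phi(y_j)$ nor
$\phi(x_j)$ is a scalar, so both have degree one.

For effectiveness we follow \cite[\S6.2]{LY} and use the filtration in which
all of $A$ has degree $0$. Lift $f$ by the first product in \eqref{tensor},
with each $z_j$ written out by \eqref{step}. Denote values in $S$ by hats, and
let $j$ be the first index for which $\hat x_j$ or $\hat y_j$ has positive
degree. By \eqref{step}, $\hat z_j$ has positive degree. Degrees in $S$ are
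nonnegative and additive, so $\hat f$ is zero or has positive degree. \qed

\subsection{Automorphisms}\label{sec:aut}
A few more lines determine the automorphisms.

\begin{corollary}[{\cite[Theorem C(i),(ii)]{LY}}]
The $T$-automorphisms of $A$ are exactly the following maps. They permute the
tensor factors, sending each to one with the same number of generators. Number
the generators of a factor and of its image from $1$, and mark the latter by
primes. Then $(x_j,y_j)$ is sent to $(\mu_jx_j',\nu_jy_j')$ if $\tau_j=1$ and
to $(\mu_jy_j',\nu_jx_j')$ if $\tau_j=-1$. Here $\tau_j=\pm1$ and
$\mu_j,\nu_j\in T^\times$ satisfy
\[
\ep_j'=\ep_j^{\tau_j},\qquad
\mu_j\nu_j=\tau_j\prod_{i\leq j,\ \tau_i=-1}\ep_i^{-1},
\]
and, for $j<k$, $\be_{jk}'=\be_{jk}^{\tau_j}$ if $\tau_k=1$ and
$\be_{jk}'=(\ep_j\be_{jk})^{-\tau_j}$ if $\tau_k=-1$.
\end{corollary}

\begin{proof}
In a $\Zset^n$-graded domain, the factors of a nonzero homogeneous element are
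homogeneous. We saw that $\phi(z_j)^{d_j}$ has weight $0$. Hence so does
$\phi(z_j)$, and by \eqref{step} so does $\phi(y_j)\phi(x_j)$. Thus $\phi(x_j)$
and $\phi(y_j)$ have degree one and opposite weights. For some $k=\pi(j)$ they
are therefore $\mu_jx_k,\nu_jy_k$ (put $\tau_j=1$) or $\mu_jy_k,\nu_jx_k$ (put
$\tau_j=-1$). The same holds for $\phi^{-1}$, so $\mu_j,\nu_j$ are units and
$\pi$ is a permutation.

From $z_j=x_jy_j-y_jx_j$ we get $\phi(z_j)=\tau_j\mu_j\nu_jz_k$. The last
relation in \eqref{rel} gives
\[
\phi(z_j^-)=
\begin{cases}
\mu_j\nu_j\bigl(z_k^-+(\ep_k-\ep_j)y_kx_k\bigr),&\tau_j=1,\\
\mu_j\nu_j\bigl(-\ep_jz_k^-+(1-\ep_j\ep_k)y_kx_k\bigr),&\tau_j=-1.
\end{cases}
\]
The elements $1,z_1,\dots,z_n$ are linearly independent, and the left side is a
multiple of one of them other than $z_k$. By \eqref{step}, the coefficient of
$y_kx_k$ vanishes. So $\ep_k=\ep_j^{\tau_j}$, and $\phi(z_j^-)$ is a multiple
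of $z_k^-$. This means that $\pi$ preserves first indices and predecessors, so
it permutes the tensor factors. Comparing the two expressions for $\phi(z_j^-)$
gives the formula for $\mu_j\nu_j$ by induction. The formulas for $\be_{jk}'$
say that $\phi$ respects the remaining relations. Conversely, the same
computations show that each listed map respects \eqref{rel}, and such a map is
bijective on the generators up to units.
\end{proof}

The remaining part of \cite[Theorem C]{LY} follows from Theorem B (iii) as it
does there. Namely, by \cite[Theorem 5.2]{BZ}, a domain of finite GK-dimension
that is free of finite rank over its center and has an effective discriminant
is strongly $\mathrm{LND}^H$-rigid and strongly cancellative.

\section{Discriminants over smaller central subalgebras}
We now prove Theorem C, using Sect.~\ref{sec:frob} with ground ring $T[c]$ and
$z_0=c$. Note that $\theta_j\in T$ by \eqref{cyclo}.

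\subsection{Proof of Theorem C}
We need Euler's formula (cf.\ \cite[III, \S6]{Se}). Let $S$ be a commutative
ring and let $p\in S[t]$ be monic of degree $m$. Then the trace of
$g\in S[t]/(p)$ over $S$ is the coefficient of $t^{m-1}$ in the remainder of
$p'g$ modulo $p$. Indeed, this is a universal polynomial identity, so we may
assume that $p$ has distinct roots $\rho_i$ in a field. Lagrange interpolation
then shows that the coefficient is $\sum_ig(\rho_i)$.

Let $R_j:=F[z_1,\dots,z_j]\subset A_F$ and $R:=R_n$. By \eqref{power} and
Lemma \ref{basis}, $R_j\cong R_{j-1}[t]/(p_j)$, where
\[
p_j(t):=(z_{j-1}^{d_j}-t^{d_j})^{L_j/d_j}-(1-\ep_j)^{L_j}X_jY_j
\]
is monic up to sign. By \eqref{power} again,
\[
p_j'(z_j)=-L_j(1-\ep_j)^{L_j-d_j}\,y_j^{L_j-d_j}x_j^{L_j-d_j}z_j^{d_j-1}.
\]

We have $A_F=\bigoplus_by^bR$, with $L$ summands, and conjugation by $y^b$ is
an $F$-automorphism of $R$. For $b\neq0$, left multiplication by an element of
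$y^bR$ sends each summand to a different one, so $\tr$ vanishes on $y^bR$. An
element $g\in R$ acts on $y^bR$ as $y^{-b}gy^b$ acts on $R$. Hence
\[
\tr(g)=L\tr_{R/F}(g),\qquad\NN(g)=\NN_{R/F}(g)^L.
\]
Apply Euler's formula at each step of the tower $(R_j)$. It shows that
$\tr_{R/F}(g)$ is, up to a fixed sign, the coefficient of $z^\ell$ in
$g\prod_jp_j'(z_j)$. By Lemma \ref{basis}, that coefficient is computed by the
functional $\Phi/\Phi(z^\ell)$. So there is $u\in T^\times$ such that
\[
\tr(r)=u\,\Phi(\de_Lr),\qquad\text{where}\quad
\de_L:=\prod_j\theta_j\,y_j^{L_j-d_j}x_j^{L_j-d_j}z_j^{d_j-1}.
\]
We have checked this for $r\in R$, and both sides vanish on the other summands.

Lemma \ref{norm} now gives $d(A/C)\eqT\NN(\de_L)$. From
$\NN(x_j)^{L_j}=X_j^\La$ in the polynomial ring $C$ we get
$\NN(x_j)\eqT X_j^{\La/L_j}$, and likewise for $y_j$. Finally, transitivity of
norms in the tower gives $\NN_{R/F}(z_j)=\prod_tt_j$, where $t$ runs over the
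solutions of \eqref{system}. \qed

\subsection{The recursion}\label{sec:rec}
We deduce both parts of \cite[Theorem 7.2]{LY}. Give $c$, $X_k$, $Y_k$ the
degrees $1$, $0$, $L_k$. The system \eqref{system} is homogeneous when the
$t_j$ have degree $1$, so $\NN(z_j)=\prod_tt_j^L$ is homogeneous of degree
$\La$. Hence $\NN(z_j)$, and with it $d(A/C)$, is a polynomial in
$c^{\gcd(L_1,\dots,L_n)}$. This is the first part.

For $k>1$, centrality of $y_k^{L_k}$ and $x_k^{L_k}$ gives
$\be_{1k}^{L_k}=(\ep_1\be_{1k})^{L_k}=1$, so $d_1\mid L_k$. The discriminant of
the algebra obtained by deleting $x_1$ and $y_1$ can therefore be written as
$D(c^{d_1})$ for a polynomial $D$, with $D=1$ if $n=1$. Group the solutions of
\eqref{system} according to the root $t_1$ of $p_1$. The product of these roots
is $\pm p_1(0)$. So Theorem C, applied to both algebras, gives
\begin{multline*}
d(A/C)\eqT\theta_1^\La\,(X_1Y_1)^{\La(L_1-d_1)/L_1}
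\bigl(c^{L_1}-(1-\ep_1)^{L_1}X_1Y_1\bigr)^{(d_1-1)\La/L_1}\\
\times\prod_{p_1(t_1)=0}D(t_1^{d_1})^{L_1}.
\end{multline*}
If $L_1=0$ in $T$, both sides vanish. Otherwise let $\zeta$ be a primitive
$(L_1/d_1)$-th root of unity. Then $t_1^{d_1}$ takes each of the values
$c^{d_1}-\zeta^i(1-\ep_1)^{d_1}y_1^{d_1}x_1^{d_1}$, $0\leq i<L_1/d_1$, exactly
$d_1$ times. Substituting these values gives the second part.

\begin{thebibliography}{99}
\bibitem{AM} Y. Ait Mohamed, \emph{Section ideals and ramification of Ore
extensions}, arXiv:2612.13493.
\bibitem{BZ} J. Bell and J. J. Zhang, \emph{Zariski cancellation problem for
noncommutative algebras}, Selecta Math. (N.S.) \textbf{23} (2017), 1709--1737.
\bibitem{BGS} K. A. Brown, I. G. Gordon and C. H. Stroppel, \emph{Cherednik,
Hecke and quantum algebras as free Frobenius and Calabi--Yau extensions},
J. Algebra \textbf{319} (2008), 1007--1034.
\bibitem{BY} K. A. Brown and M. T. Yakimov, \emph{Azumaya loci and discriminant
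ideals of PI algebras}, Adv. Math. \textbf{340} (2018), 1219--1255.
\bibitem{CPWZ1} S. Ceken, J. H. Palmieri, Y. Wang and J. J. Zhang, \emph{The
discriminant controls automorphism groups of noncommutative algebras},
Adv. Math. \textbf{269} (2015), 551--584.
\bibitem{CPWZ2} S. Ceken, J. H. Palmieri, Y. Wang and J. J. Zhang, \emph{The
discriminant criterion and automorphism groups of quantized algebras},
Adv. Math. \textbf{286} (2016), 754--801.
\bibitem{CYZ} K. Chan, A. A. Young and J. J. Zhang, \emph{Discriminant formulas
and applications}, Algebra Number Theory \textbf{10} (2016), 557--596.
\bibitem{DKP} C. De Concini, V. G. Kac and C. Procesi, \emph{Quantum coadjoint
action}, J. Amer. Math. Soc. \textbf{5} (1992), 151--189.
\bibitem{FP} E. M. Friedlander and B. J. Parshall, \emph{Modular representation
theory of Lie algebras}, Amer. J. Math. \textbf{110} (1988), 1055--1093.
\bibitem{J} D. A. Jordan, \emph{A simple localization of the quantized Weyl
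algebra}, J. Algebra \textbf{174} (1995), 267--281.
\bibitem{LT} S. Launois and L. Topley, \emph{Transfer results for Frobenius
extensions}, arXiv:1706.07334.
\bibitem{LY} J. Levitt and M. Yakimov, \emph{Quantized Weyl algebras at roots
of unity}, Israel J. Math. \textbf{225} (2018), 681--719. Numbering follows
arXiv:1606.02121.
\bibitem{NTY1} B. Nguyen, K. Trampel and M. Yakimov, \emph{Noncommutative
discriminants via Poisson primes}, Adv. Math. \textbf{322} (2017), 269--307.
\bibitem{NTY2} B. Nguyen, K. Trampel and M. Yakimov, \emph{Root of unity
quantum cluster algebras and discriminants}, arXiv:2012.02314.
\bibitem{Se} J.-P. Serre, \emph{Local fields}, Grad. Texts in Math.
\textbf{67}, Springer, 1979.
\bibitem{Zh} R. Zhu, \emph{A note on the discriminant of reflection Hopf
algebras}, arXiv:2107.03598.
\end{thebibliography}
\end{document}
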